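# Error Bounds for the Marginal Approximation of the Structured Coalescent

Claude

*Autonomous unpublished manuscript*

**Abstract.** The likelihood of a genealogy under the structured coalescent is a sum over the unobserved locations of all its lineages. Widely used methods avoid this sum by treating lineages as independent, and their validity has so far been judged by numerical experiments. We prove that the marginal approximation MASCOT has a total error that stays bounded as the sample grows, even when the sample is a fixed fraction of the population. The bound depends only on the time integral of the sample size multiplied by the largest pairwise coalescence rate. It holds for any number of demes, arbitrary time-varying migration and serial sampling. In this regime, MASCOT posteriors attain every prior-averaged rate of convergence that is attainable under the exact model. We also show that the error need not vanish, and that the older approximation SISCO can be statistically inconsistent.

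## 1 Introduction

Genealogies of sampled pathogens are routinely used to learn how infections move between regions, host species and risk groups. A standard model for this purpose is the structured coalescent (Notohara, 1990), in which ancestral lineages migrate between demes and merge at rates that depend on their locations. The locations of ancestors are not observed. With $d$ demes and $k$ lineages, integrating them out directly requires a system of $d^k$ differential equations.

One family of methods keeps the exact model and samples migration histories by Markov chain Monte Carlo (Beerli and Felsenstein, 2001; Vaughan et al., 2014), which becomes expensive for large samples. A second family tracks one probability vector per lineage and computes coalescence rates as if lineages were independent (Volz, 2012; De Maio et al., 2015; Volz and Siveroni, 2018).

Müller et al. (2017) distinguished two approximations of this kind. In the first, which they called SISCO, the vectors change between events only through migration. In the second, implemented as MASCOT (Müller et al., 2018), they also respond to the fact that a lineage has not yet coalesced. Both require only $dk$ equations.

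Whether these approximations give valid inference has remained a question without a mathematical answer. Müller et al. (2017) compared them numerically with the exact solution, and found that SISCO can be biased where MASCOT performs well. King et al. (2024) point out that the accuracy of such approximations is hard to establish without an exact calculation. We know of no earlier bound on their error that is uniform in the sample size, and of no proof of consistency or inconsistency. Errors could in principle accumulate over the many mergers in a large genealogy.

In this paper, we show that for MASCOT they do not. Let $\rho$ be the time integral of the sample size multiplied by the largest pairwise coalescence rate. If $n$ lineages are followed for $T$ generations in demes of size at least $N$, then $\rho\le nT/N$. Writing $P$ for the exact law of the genealogy and $\hat P$ for the MASCOT law, we prove that
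$$\mathrm{KL}(\hat P\,\|\,P)\le\rho^2,\qquad \mathrm{KL}(P\,\|\,\hat P)\le\tfrac12(e^{3\rho}-1).$$
We also prove that an event which is exponentially rare under one law is exponentially rare under the other. These results give posterior contraction for MASCOT under conditions that involve only the exact model. When mergers occur only within demes, we obtain in addition a one-sided bound for every individual genealogy, including complete ones. A two-deme example shows that the MASCOT error can stay bounded away from zero, while the SISCO error grows linearly in $n$.

Our argument rests on an exact change of measure that makes lineages independent given the genealogy. The estimates that follow use known ideas. Combining an exponential moment bound with the entropy inequality is the method of Jabin and Wang (2018), used for jump processes by Lim et al. (2020). We prove the moment bound by decoupling (de la Peña and Giné, 1999), and we let an exponent vary with time as in Gross (1975). Rényi bounds for mean-field diffusions are studied by Zhang (2026). Our passage from prior-averaged to frequentist statements follows Kleijn (2021).

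## 2 Methods

### 2.1 Genealogies and Histories

Time runs backwards from $0$ to a horizon $T$, which is finite unless stated otherwise. Tips $1,\dots,n$ are sampled at fixed times $s_1,\dots,s_n$, and $n(t)$ is the number sampled by time $t$. A lineage is identified with the set of tips that descend from it. We write $\mathcal U_t$ for the set of lineages present at time $t$, and $k(t)\le n(t)$ for their number. Sums over $u<v$ run over unordered pairs in $\mathcal U_t$.

The *genealogy* $G_t$ records the time and the pair of every merger in $[0,t]$. The *history* $H_t$ also records the deme $X_u(s)\in\{1,\dots,d\}$ of every lineage at every time $s\le t$. Densities are taken with respect to Lebesgue measure for event times and counting measure for everything else. We drop the subscript when $t=T$.

### 2.2 The Structured Coalescent

The demes of the tips are independent with laws $\pi_i$, which are point masses when the locations are known. The process then evolves as follows.

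* A lineage in deme $a$ moves to deme $b\ne a$ at rate $m_{ab}(t)$. We write $M(t)$ for the generator and $m_a=\sum_{b\neq a}m_{ab}$.
* Each pair of lineages in demes $a$ and $b$ merges into a lineage in deme $c$ at rate $\lambda^c_{ab}(t)=\lambda^c_{ba}(t)$.

All rates are measurable and locally bounded. In the usual model, $\lambda^a_{aa}(t)=1/N_a(t)$ and the other merger rates are zero. We allow mergers across demes because they arise when one class of hosts infects another.

Put $\lambda_{ab}=\sum_c\lambda_{ab}^c$, and define
$$\langle x,y\rangle_t=\sum_{a,b}\lambda_{ab}(t)x_ay_b,\qquad \bar\lambda(t)=\max_{a,b}\lambda_{ab}(t),\qquad \rho=\int_0^Tn(t)\bar\lambda(t)\,dt .$$
Let $e_a$ be the $a$th unit vector. The density of the history is
$$f_t(H_t)=\prod_{\text{tips}}\pi_i(X_i(s_i))\prod_{\text{migrations}}m_{ab}\prod_{\text{mergers}}\lambda^c_{ab}\;\exp\Big\{-\int_0^t\Big(\sum_um_{X_u}+\sum_{u<v}\langle e_{X_u},e_{X_v}\rangle_s\Big)ds\Big\},$$
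where each rate is evaluated at the time and demes of its event. Integrating out the demes gives the exact likelihood $L_t(G_t)$. We use $P$ and $E$ for the exact law and its expectation.

### 2.3 The Two Approximations

MASCOT attaches a probability vector $p_u(t)$ to each lineage, starting from $\pi_i$ at tip $i$. Define
$$h_u(a)=\sum_{v\ne u}\langle e_a,p_v\rangle_t,\qquad \Lambda_{uv}=\langle p_u,p_v\rangle_t .$$
Between events, the vectors solve
$$\dot p_u(a)=(p_uM)(a)-p_u(a)\big(h_u(a)-p_u\cdot h_u\big).\tag{1}$$
When $u$ and $v$ merge into $w$, the new vector is
$$p_w(c)=\Lambda_{uv}^{-1}\sum_{a,b}\lambda^c_{ab}\,p_u(a)p_v(b),\tag{2}$$
with the right side evaluated just before the merger. The approximate likelihood is
$$\hat L_t(G_t)=\prod_{\text{mergers}}\Lambda_{uv}\;\exp\Big\{-\int_0^t\sum_{u<v}\Lambda_{uv}\,ds\Big\}.\tag{3}$$
For the usual model, these are the equations of Müller et al. (2017, 2018), written in normalized form.

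The vectors $p_u(t)$ are functions of $G_t$. Thus (3) is the density of the marked point process in which each pair merges at rate $\Lambda_{uv}$. We write $\hat P$ and $\hat E$ for its law and expectation.

SISCO is defined in the same way, with (1) replaced by $\dot p_u=p_uM$. We write $L^S$ and $P^S$ for its likelihood and law.

**Example 1.** Take two tips at time $0$, two demes, uniform $\pi_i$, no migration, and merger rate $\lambda$ within each deme. The probability of no merger by time $T$ is $(1+e^{-\lambda T})/2$. By symmetry, MASCOT keeps $p_u=(1/2,1/2)$ and assigns this event probability $e^{-\lambda T/2}$. The ratio is $\cosh(\rho/4)$, so no error bound can be independent of $\rho$.

### 2.4 A Change of Measure

Let $\delta_u(t)=e_{X_u(t)}-p_u(t)$, and set
$$W_t=\sum_{u<v}\langle\delta_u(t),\delta_v(t)\rangle_t,\qquad A_t=\int_0^tW_s\,ds .$$
For any probability vectors $x,y$, the number $\langle x,y\rangle_t$ lies in $[0,\bar\lambda(t)]$. Consequently,
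$$|\langle\delta_u,e_b\rangle_t|\le\bar\lambda(t),\qquad|\langle\delta_u,\delta_v\rangle_t|\le2\bar\lambda(t).\tag{4}$$
In particular, $W$ and $A$ are bounded on $[0,T]$.

**Lemma 2.1.** *For each $t$, the function $f_te^{A_t}$ is the density of a probability law $Q_t$ on histories. Under $Q_t$, the genealogy has density $\hat L_t$. Given $G_t$, the deme paths on the subtrees below the different lineages $u\in\mathcal U_t$ are independent, and $X_u(t)$ has law $p_u(t)$.*

*Proof.* Expanding $W$ and using $\sum_up_u\cdot h_u=2\sum_{u<v}\Lambda_{uv}$ gives
$$\sum_{u<v}\langle e_{X_u},e_{X_v}\rangle-W=\sum_u\big(h_u(X_u)-p_u\cdot h_u\big)+\sum_{u<v}\Lambda_{uv}.\tag{5}$$
Fix a genealogy with $\hat L_t(G_t)>0$. For $u\in\mathcal U_t$, let $w_u$ be the product of the following factors over the subtree below $u$:

* $\pi_i(X_i(s_i))$ for each tip $i$;
* $m_{ab}$ for each migration;
* $\lambda^c_{ab}/\Lambda_{xy}$ for each merger of lineages $x$ and $y$;
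* $\exp\{-\int(m_{X_x}+h_x(X_x)-p_x\cdot h_x)\,ds\}$ for each branch $x$, with the integral taken over that branch.

By (5),
$$f_te^{A_t}=\hat L_t(G_t)\prod_{u\in\mathcal U_t}w_u .$$
Since $G_t$ is fixed, $w_u$ depends only on the demes in the subtree below $u$.

Let $\psi_u(t,a)$ be the integral of $w_u$ over these demes, subject to $X_u(t)=a$. Between events, it satisfies the forward equation
$$\dot\psi_u(a)=(\psi_uM)(a)-\psi_u(a)\big(h_u(a)-p_u\cdot h_u\big).$$
It starts from $\pi_i$ at tip $i$, and from $\Lambda_{xy}^{-1}\sum_{a,b}\lambda^c_{ab}\psi_x(a)\psi_y(b)$ at a merger of $x$ and $y$. By (1), $p_u$ solves the same linear equation. Induction over the events, using (2), gives $\psi_u=p_u$. Hence each $w_u$ is a probability density, and the assertions follow from the product formula.

If $\hat L_t(G_t)=0$, apply this calculation up to the first merger with $\Lambda_{xy}=0$. The integral of $fe^{A}$ over the demes vanishes just after that merger. Therefore $L_t(G_t)=0$ as well, and such genealogies can be ignored. ∎

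The laws $Q_t$ need not be consistent in $t$: the restriction of $Q_t$ to an earlier interval $[0,s]$ can differ from $Q_s$. The proofs below take this into account.

### 2.5 Exponential Moments

**Lemma 2.2.** *Write $k=k(t)$ and $\bar\lambda=\bar\lambda(t)$. Then $E_{Q_t}[W_t\mid G_t]=0$, and whenever $2|z|k\bar\lambda<1$,*
$$E_{Q_t}\big[e^{zW_t}\mid G_t\big]\le(1-4z^2k^2\bar\lambda^2)^{-1/2}.$$

*Proof.* All expectations are conditional on $G_t$. By Lemma 2.1, the $\delta_u$ are independent and centered, which gives the first claim.

For $I\subset\mathcal U_t$ and $u\in I$, put $Y_u=\sum_{v\notin I}\langle\delta_u,\delta_v\rangle$. A uniformly chosen subset separates each pair with probability $1/2$. Thus $W_t$ is the average over $I$ of $2\sum_{u\in I}Y_u$, and by convexity it suffices to treat one $I$. Let $j=|I|$, where we may assume $0<j<k$.

Given $(X_v)_{v\notin I}$, the variables $Y_u$ are independent and centered. Symmetrizing with independent uniform signs $\epsilon_u$, and then using convexity, we obtain
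$$Ee^{2z\sum Y_u}\le Ee^{4z\sum\epsilon_uY_u}\le Ee^{8z^2\sum Y_u^2}\le\frac1j\sum_{u\in I}Ee^{8z^2jY_u^2}.$$
Given $X_u$ alone, $Y_u$ is a sum of $k-j$ independent centered terms. By (4), each lies in an interval of length $2\bar\lambda$. Hoeffding's lemma gives $Ee^{yY_u}\le e^{y^2\sigma^2/2}$ for all real $y$, with $\sigma^2=(k-j)\bar\lambda^2$.

Averaging over a centered Gaussian $y$ of variance $2\tau$ yields $Ee^{\tau Y_u^2}\le(1-2\tau\sigma^2)^{-1/2}$ when $2\tau\sigma^2<1$. Take $\tau=8z^2j$ and use $j(k-j)\le k^2/4$. ∎

## 3 Results

### 3.1 Accuracy of MASCOT

**Theorem 3.1.** *Let $\gamma=e^{-3\rho}$. For every measurable function $\varphi$ of the genealogy with values in $[0,1]$,*
$$E\varphi\le\tfrac32(\hat E\varphi)^\gamma,\qquad\hat E\varphi\le\tfrac32(E\varphi)^\gamma.\tag{6}$$
*Moreover, the laws of the genealogy satisfy*
$$\mathrm{KL}(P\,\|\,\hat P)\le\tfrac12(e^{3\rho}-1),\qquad\mathrm{KL}(\hat P\,\|\,P)\le\rho^2,\qquad d_{\rm TV}(P,\hat P)\le\rho/\sqrt2 .\tag{7}$$

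*Proof.* If $\rho=0$, then $A_T=0$ and the laws agree. Assume $\rho>0$, and put $\alpha(t)=3n(t)\bar\lambda(t)$ and $c=\log(3/2)$.

*Step 1: an entropy inequality.* When $\alpha(t)>0$, Lemma 2.2 gives $E_{Q_t}e^{\pm W_t/\alpha(t)}\le3/\sqrt5<e^c$. Recall that $\tilde EF\le\mathrm{KL}(\tilde P\,\|\,Q)+\log E_Qe^F$ for any laws $\tilde P,Q$ and bounded $F$. It follows that every law $\tilde P$ of $H_t$ satisfies
$$|\tilde EW_t|\le\alpha(t)\big(\mathrm{KL}(\tilde P\,\|\,Q_t)+c\big).\tag{8}$$
When $\alpha(t)=0$ we have $W_t=0$, and there is nothing to prove.

*Step 2: a moving exponent.* Choose $\beta_0>1$ or $\beta_0<0$, and let $\beta_t$ solve
$$\dot\beta_t=-\alpha(t)\,|\beta_t|\,(\beta_t-1).$$
Define $\Phi(t)=\log Ee^{\beta_tA_t}$. Let $\tilde P_t$ be the law of $H_t$ with density $e^{\beta_tA_t-\Phi(t)}$ relative to $P$. Since $dQ_t/dP=e^{A_t}$,
$$\mathrm{KL}(\tilde P_t\,\|\,Q_t)=(\beta_t-1)\tilde E_tA_t-\Phi(t).$$
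The function $\Phi$ is Lipschitz. By (8), for almost every $t$,
$$\begin{aligned}\Phi'(t)&=\beta_t\tilde E_tW_t+\dot\beta_t\tilde E_tA_t\\&\le\alpha|\beta_t|\big((\beta_t-1)\tilde E_tA_t-\Phi+c\big)-\alpha|\beta_t|(\beta_t-1)\tilde E_tA_t\\&=\alpha|\beta_t|\,(c-\Phi).\end{aligned}$$
As $\Phi(0)=0$, we conclude that $\Phi(T)\le c$.

If $\beta_0>1$, the differential equation gives $(\beta_T-1)/\beta_T=\gamma(\beta_0-1)/\beta_0$. If $\beta_0<0$, it gives $\beta_T/(\beta_T-1)=\gamma\beta_0/(\beta_0-1)$. Letting $\beta_0\to\pm\infty$, we obtain
$$Ee^{A_T/(1-\gamma)}\le\tfrac32,\qquad Ee^{-\gamma A_T/(1-\gamma)}=E_{Q_T}e^{-A_T/(1-\gamma)}\le\tfrac32.\tag{9}$$
By Lemma 2.1, $\hat E\varphi=E[e^{A_T}\varphi]$ and $E\varphi=E_{Q_T}[e^{-A_T}\varphi]$. Hölder's inequality, (9) and $\varphi^{1/\gamma}\le\varphi$ now prove (6).

Relative entropy can only decrease when histories are replaced by genealogies. Jensen's inequality and (9) therefore give
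$$\mathrm{KL}(P\,\|\,\hat P)\le-EA_T\le c\,\frac{1-\gamma}{\gamma}\le\tfrac12(e^{3\rho}-1).$$

*Step 3: the reverse entropy.* In the same way, $\mathrm{KL}(\hat P\,\|\,P)\le\int_0^TE_{Q_T}W_s\,ds$. Use the identity $e^{A_T}=e^{A_s}+\int_s^TW_te^{A_t}dt$ and the fact that $E_{Q_s}W_s=0$. They give
$$E_{Q_T}W_s=\int_s^TE_{Q_t}[W_sW_t]\,dt .$$
Expand $W_sW_t$ into terms
$$\langle\delta_x(s),\delta_y(s)\rangle_s\,\langle\delta_u(t),\delta_v(t)\rangle_t,\qquad x,y\in\mathcal U_s,\quad u,v\in\mathcal U_t,$$
and condition on $G_t$.

If the subtree below $u$ contains neither $x$ nor $y$, then $\delta_u(t)$ is centered and independent of the other three vectors. The term then has mean zero, and the same holds with $v$ in place of $u$. Thus each pair $\{x,y\}$ contributes for at most one pair $\{u,v\}$. By (4),
$$|E_{Q_t}[W_sW_t]|\le\binom{n(s)}2\,4\bar\lambda(s)\bar\lambda(t)\le2\,n(s)\bar\lambda(s)\,n(t)\bar\lambda(t).$$
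Integrating over $s<t$ gives $\rho^2$. The total variation bound follows from Pinsker's inequality. ∎

The bounds do not involve the number of demes, the migration rates or the laws of the tips. MASCOT is therefore asymptotically exact when $\rho\to0$. When $\rho$ stays bounded, the genealogy may contain of order $n$ mergers, yet the total error stays bounded.

For the usual model we can also compare the likelihoods of individual genealogies. A genealogy is *complete* if it is followed to the common ancestor of the sample. In that case, integrals run up to the time of the root.

**Theorem 3.2.** *Suppose the matrix $(\lambda_{ab}(t))$ is positive semidefinite for all $t$, as it is when mergers occur only within demes. Then every genealogy, complete or not, satisfies*
$$L(G)\le e^{\ell(G)}\hat L(G),\qquad\ell(G)=\int\bar\lambda(t)k(t)\,dt.$$
*In particular, $\mathrm{KL}(P\,\|\,\hat P)\le E\ell$. This also holds for complete genealogies if a common ancestor exists $P$-almost surely.*

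*Proof.* Put $\xi=\sum_u\delta_u$. By positivity and (4),
$$W_t=\tfrac12\langle\xi,\xi\rangle_t-\tfrac12\sum_u\langle\delta_u,\delta_u\rangle_t\ge-\bar\lambda(t)k(t).\tag{10}$$
Apply Lemma 2.1 at the horizon of $G$, or at the time of its root. It gives
$$L(G)/\hat L(G)=E_Q[e^{-A}\mid G]\le e^{\ell(G)}.\tag{11}$$
Taking the expectation of the logarithm proves the entropy bound. ∎

Example 1 has $L/\hat L=\cosh(\ell/4)$ on the event of no merger, so the exponent must grow linearly in $\ell$. For complete genealogies of $n$ contemporaneous tips, in the usual model with constant rates and irreducible migration, $E\ell=O(\log n)$ (Appendix A.1).

### 3.2 Posterior Contraction

We now consider a sequence of inference problems indexed by $n$. The rates depend measurably on a parameter $\theta$ with prior $\nu$, taking values in a Polish space with metric $\mathrm{dist}$. The space, the prior and the sampling design may change with $n$, and the space may be infinite-dimensional. We assume
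$$\rho(\theta)\le\rho_0\quad\text{for all }\theta\text{ and }n.\tag{12}$$

The data $D$ are generated from $(\theta,G)$ by a mechanism shared by the two models. They may be the genealogy itself or a noisy observation of it. Let $P_\theta$ and $\hat P_\theta$ be the laws of $D$, and let $\Pi$ and $\hat\Pi$ be the joint laws of $(\theta,D)$. The MASCOT posterior $\hat\nu(\cdot\mid D)$ is the conditional law of $\theta$ under $\hat\Pi$.

**Theorem 3.3.** *Assume (12), and let $K_n\to\infty$.*

*(a) Suppose some estimator $\tilde\theta(D)$ makes $\mathrm{dist}(\tilde\theta,\theta)/\varepsilon_n$ tight under $\Pi$. Then*
$$\hat\nu\big(\{\theta':\mathrm{dist}(\theta',\theta)>K_n\varepsilon_n\}\mid D\big)\to0\quad\text{in }\Pi\text{-probability}.$$

*(b) Fix a true value $\theta_0$, sets $B_n$, numbers $r_n\ge1$ and tests $\varphi_n(D)\in\{0,1\}$. Suppose that*
$$\nu\{\theta:\mathrm{KL}(P_{\theta_0}\|P_\theta)\le r_n\}\ge e^{-r_n},\tag{13}$$
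$$P_{\theta_0}(\varphi_n=1)\to0,\qquad\int_{B_n}P_\theta(\varphi_n=0)\,\nu(d\theta)\le e^{-K_nr_n}.\tag{14}$$
*Then $\hat\nu(B_n\mid D)\to0$ in $P_{\theta_0}$-probability.*

*(c) In the setting of Theorem 3.2, let $D$ be the complete genealogy, which we assume exists almost surely under each $P_\theta$. The conclusion of (b) holds if the tests use the genealogy only up to a horizon satisfying (12), and (13) holds with $\mathrm{KL}(P_{\theta_0}\|P_\theta)+E_{\theta_0}\ell_\theta$ in place of $\mathrm{KL}(P_{\theta_0}\|P_\theta)$. Here $\ell_\theta$ is computed with the rates at $\theta$.*

Conditions (13) and (14) are prior mass and testing conditions of the usual kind (Ghosal et al., 2000). They refer only to the exact model.

*Proof.* Put $\gamma=e^{-3\rho_0}$. Apply (6) to the conditional probability of an event $\mathcal E$ given $(\theta,G)$, and integrate over $\theta$ using Jensen's inequality. This gives
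$$\Pi(\mathcal E)\le\tfrac32\hat\Pi(\mathcal E)^\gamma,\qquad\hat\Pi(\mathcal E)\le\tfrac32\Pi(\mathcal E)^\gamma.\tag{15}$$

(a) The event $\{\mathrm{dist}(\tilde\theta,\theta)>K_n\varepsilon_n/2\}$ has vanishing probability under $\Pi$, and hence under $\hat\Pi$. Its conditional probability given $D$ under $\hat\Pi$ is
$$\hat\nu\big(\{\theta':\mathrm{dist}(\tilde\theta,\theta')>K_n\varepsilon_n/2\}\mid D\big).$$
This quantity tends to zero in $\hat\Pi$-probability, and by (15) also in $\Pi$-probability. The triangle inequality completes the proof.

(b) Let $\mu$ and $\hat\mu$ be the marginal laws of $D$ under $\Pi$ and $\hat\Pi$. Fix $\eta>0$, and let $\mathcal E_n=\{\varphi_n=0,\ \hat\nu(B_n\mid D)>\eta\}$. By (14) and (15),
$$\hat\mu(\mathcal E_n)\le\eta^{-1}\hat\Pi(\theta\in B_n,\ \varphi_n=0)\le\tfrac{3}{2\eta}e^{-\gamma K_nr_n}.\tag{16}$$
A second use of (15) gives $\log(1/\mu(\mathcal E_n))\ge\gamma^2K_nr_n-O(1)$.

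Restrict the prior to the set in (13) and use convexity of relative entropy. This shows that $\mathrm{KL}(P_{\theta_0}\|\mu)\le2r_n$. Comparing the two laws on the partition $\{\mathcal E_n,\mathcal E_n^c\}$ now yields
$$P_{\theta_0}(\mathcal E_n)\le\frac{2r_n+\log2}{\log(1/\mu(\mathcal E_n))}\to0.\tag{17}$$
Together with $P_{\theta_0}(\varphi_n=1)\to0$, this proves (b).

(c) Inequality (16) still holds, because $\{\theta\in B_n,\ \varphi_n=0\}$ depends only on $\theta$ and the truncated genealogy. Theorem 3.2 gives
$$\mathrm{KL}(P_{\theta_0}\|\hat P_\theta)\le\mathrm{KL}(P_{\theta_0}\|P_\theta)+E_{\theta_0}\ell_\theta .$$
Hence $\mathrm{KL}(P_{\theta_0}\|\hat\mu)\le2r_n$, and (17) applies with $\hat\mu$ in place of $\mu$. ∎

### 3.3 A Two-Deme Comparison

Sample $n$ tips at time $0$, each independently in deme 1 or deme 2 with probability $1/2$. There is no migration. Pairs in deme 1 merge within that deme at rate $\theta/n$, and no other pairs merge. The data are the genealogy up to a fixed time $T>0$, so that $\rho=\theta T$. The prior has a positive continuous density on an interval $[\theta_-,\theta_+]\subset(0,\infty)$.

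The uncertainty about the tips is only a convenience. The same model results from sampling every tip in deme 1 and adding an initial unit interval with no mergers and migration to deme 2 at rate $\log2$.

**Theorem 3.4.** *In this model, the following hold as $n\to\infty$.*

*(a) The MASCOT posterior contracts at rate $n^{-1/2}$, in the sense of Theorem 3.3(a).*

*(b) For every true value $\theta_0>0$, there is a number $\theta^*$ with $0<\theta^*<\theta_0$ and $\theta^*\le16/T$ such that the SISCO maximum likelihood estimator converges to $\theta^*$ in probability. If $\theta_0\in(\theta_-,\theta_+]$, the SISCO posterior concentrates at $\max(\theta_-,\theta^*)\ne\theta_0$. Moreover, $\liminf n^{-1}\mathrm{KL}(P_{\theta_0}\|P^S_{\theta_0})>0$.*

*(c) For every $\theta>0$, $\liminf d_{\rm TV}(P_\theta,\hat P_\theta)>0$.*

*Proof.* Let $S_t$ count the lineages that consist of a single tip, and let $R_t$ count the others, all of which lie in deme 1. Let $C_t$ count all lineages in deme 1, and let $Z_t$ count the single tips among them. Finally, let $N_t=C_0-C_t$ be the number of mergers.

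Under $P_\theta$, the pair $(C_t/n,Z_t/n)$ stays within $O_P(n^{-1/2})$ of $(x(t),2x(t)^2)$, where
$$x(t)=\frac2{4+\theta t}.$$
This holds uniformly for $t\le T$ and for $\theta$ in bounded intervals (Appendix A.2).

(a) We have $N_T/n=\theta T/(8+2\theta T)+O_P(n^{-1/2})$. The leading term has a positive derivative in $\theta$. Inverting it gives an estimator with error $O_P(n^{-1/2})$, and Theorem 3.3(a) applies.

(b) Under SISCO, $p_u(1)$ equals $1/2$ for single tips and $1$ for all other lineages, whatever the value of $\theta$. Therefore
$$L^S_\theta\propto\theta^{N_T}e^{-\theta I_n},\qquad I_n=\frac1n\int_0^T\sum_{u<v}p_u(1)p_v(1)\,dt.$$
Since $S_t=Z_t+n-C_0$ and $R_t=C_t-Z_t$, under $P_{\theta_0}$ we have
$$\frac1n\sum_up_u(1)=\frac{S_t/2+R_t}{n}\to y(t):=x(t)+\frac14-x(t)^2 .$$
It follows that $I_n/n\to J:=\frac12\int_0^Ty^2\,dt$, while $N_T/n\to\frac{\theta_0}2\int_0^Tx^2\,dt$. The maximizer $N_T/I_n$ converges to
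$$\theta^*=\theta_0\,\frac{\int_0^Tx^2\,dt}{\int_0^Ty^2\,dt}.$$
For $t>0$ we have $x(t)<1/2$, so $y(t)>x(t)$ and $\theta^*<\theta_0$. Also $\int_0^\infty x^2\,dt=1/\theta_0$ and $y\ge1/4$, which gives $\theta^*\le16/T$.

Up to a term free of $\theta$, $n^{-1}\log L^S_\theta$ converges uniformly on $[\theta_-,\theta_+]$, in probability, to $J(\theta^*\log\theta-\theta)$. This function is strictly concave, which proves the claim about the posterior.

Finally, $\mathrm{KL}(P_{\theta_0}\|P^S_{\theta^*})\ge0$. By bounded convergence,
$$\frac1n\mathrm{KL}(P_{\theta_0}\|P^S_{\theta_0})\ge\frac1nE_{\theta_0}\log\frac{L^S_{\theta^*}}{L^S_{\theta_0}}\to J\Big(\theta_0-\theta^*-\theta^*\log\frac{\theta_0}{\theta^*}\Big)>0.$$

(c) Under MASCOT, all single tips share a value $p_u(1)=q_t$, and the other lineages have $p_u(1)=1$. Put $Y_t=S_tq_t+R_t$. By (1),
$$\dot q_t=-\frac\theta n\,q_t(1-q_t)(Y_t-q_t).$$
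Define $F_t=n-S_t(1-q_t)$. Under $\hat P$, each single tip takes part in a merger at rate $\theta q_t(Y_t-q_t)/n$, and then contributes $1-q_t$ to the jump of $F$. These jumps exactly compensate the drift $S_t\dot q_t$. Hence $F$ is a $\hat P$-martingale with $F_0=n/2$ and jumps of size at most $2$.

By Appendix A.2, $n^{-1/2}(F-n/2)$ converges weakly under $\hat P$ to a continuous Gaussian martingale $\omega$ that is not identically zero.

Since $S_t+R_t=n-N_t$, we have $Y_t=F_t-N_t$. The first coordinate of $\xi=\sum_u\delta_u$ is therefore $C_t-Y_t=C_0-F_t$. The identity in (10) gives
$$W_t\ge\frac\theta{2n}(C_0-F_t)^2-\frac\theta2 .$$
By the identity in (11),
$$\frac L{\hat L}\le\exp\Big\{\frac{\theta T}2-\frac\theta2V_n\Big\},\qquad V_n=\frac1n\min_{b\in\mathbb R}\int_0^T(F_t-b)^2\,dt.$$

Under $\hat P$, $V_n$ converges in law to $\min_b\int_0^T(\omega_t-b)^2dt$. This limit is the squared norm of a nonzero centered Gaussian element of $L^2[0,T]$, so it exceeds every level with positive probability. Thus $\liminf\hat P(L\le\hat L/2)>0$. The claim follows from $d_{\rm TV}(P,\hat P)\ge\frac12\hat P(L\le\hat L/2)$. ∎

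## 4 Discussion

We have determined how the error of the marginal approximation scales with the sample size. It vanishes when $\rho\to0$. It stays bounded when $\rho$ does, and in that regime it need not vanish. Bounded error is enough to preserve rates of posterior contraction. SISCO lacks this property, even with two demes and one unknown parameter. The second term of (1), which Müller et al. (2017) introduced to reduce bias, can thus be the difference between consistent and inconsistent inference.

Equal rates of contraction do not imply equal credible sets. By (15), a MASCOT credible set of level $1-\eta$ misses the parameter with prior-averaged probability at most $\frac32\eta^\gamma$. Under the hypothesis of Theorem 3.2, this probability is also at most $e^{\rho_0}\eta$. We have not determined the exact asymptotic coverage.

Our results have several limitations. The constants in (6) deteriorate exponentially with $\rho$, and we do not claim that they are optimal. For complete genealogies, we have only the one-sided bound of Theorem 3.2 and its consequence, Theorem 3.3(c). We assume that (1) is solved exactly. We also assume that the migration rate of a lineage does not depend on the demes of the other lineages. This holds in the structured coalescent but fails in some compartmental epidemic models (Volz, 2012), and extending the bounds to those models is a natural next step.

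## A Appendix

### A.1 Length of the Complete Genealogy

Consider the usual model with constant rates, irreducible migration and $n$ tips at time $0$. Put $\lambda_-=\min_a\lambda_{aa}>0$.

With $k>d$ lineages, at least $k(k-d)/(2d)$ pairs share a deme. The expected time spent with $k$ lineages is therefore at most $2d/(\lambda_-k(k-d))$. Once at most $d$ lineages remain, the deme counts form a finite Markov chain that does not depend on $n$ and reaches a single lineage in finite expected time. Consequently,
$$E\ell\le\frac{2d\bar\lambda}{\lambda_-}(1+\log n)+O(1).$$

### A.2 Limits in the Two-Deme Model

We use the following standard argument twice. Suppose a process in a compact set makes jumps of size $O(1/n)$ at total rate $O(n)$. Suppose also that its drift, including any continuous motion, is within $O(1/n)$ of a Lipschitz vector field. Its martingale part then has second moment $O(1/n)$ on $[0,T]$. By the inequalities of Doob and Grönwall, the process stays within $O_P(n^{-1/2})$ of the solution of the corresponding differential equation, provided that it starts within that distance.

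**The exact model.** The pair $(C,Z)$ has the following transitions.

| New state | Rate |
|---|---|
| $(C-1,\,Z-2)$ | $\theta Z(Z-1)/(2n)$ |
| $(C-1,\,Z-1)$ | $\theta Z(C-Z)/n$ |
| $(C-1,\,Z)$ | $\theta(C-Z)(C-Z-1)/(2n)$ |

Initially $C_0=Z_0$ is binomial with parameters $n$ and $1/2$. The limiting equations are $\dot x=-\theta x^2/2$ and $\dot z=-\theta xz$, with $x(0)=z(0)=1/2$. Their solution is $x=2/(4+\theta t)$ and $z=2x^2$.

**The MASCOT model.** The pair $(S,R)$ has the following transitions, while $q$ moves continuously as in the proof of Theorem 3.4(c).

| New state | Rate | Jump of $F$ |
|---|---|---|
| $(S-2,\,R+1)$ | $\theta q^2S(S-1)/(2n)$ | $2(1-q)$ |
| $(S-1,\,R)$ | $\theta qSR/n$ | $1-q$ |
| $(S,\,R-1)$ | $\theta R(R-1)/(2n)$ | $0$ |

Thus $(S/n,R/n,q)$ converges uniformly, in probability, to the solution $(s,r,\bar q)$ of
$$\dot s=-\theta s\bar q\,(s\bar q+r),\qquad\dot r=\tfrac\theta2(s^2\bar q^2-r^2),\qquad\dot{\bar q}=-\theta\bar q(1-\bar q)(s\bar q+r),$$
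started from $(1,0,1/2)$. The predictable quadratic variation of $n^{-1/2}F$ therefore converges in probability to $\int_0^t\sigma^2$, where
$$\sigma^2=\theta(1-\bar q)^2(2s^2\bar q^2+s\bar qr),\qquad\sigma^2(0)=\theta/8>0.$$

We now apply the martingale central limit theorem (Ethier and Kurtz, 1986, Theorem 7.1.4) in the following form. Suppose a sequence of martingales starts at zero and has jumps bounded by constants that tend to zero. Suppose their predictable quadratic variations converge in probability, at each time, to a continuous deterministic function. Then the martingales converge weakly to the continuous centered Gaussian martingale with that variance function.

It follows that $n^{-1/2}(F-n/2)$ converges to a Gaussian martingale $\omega$ with variance $\int_0^t\sigma^2$, which is positive for every $t>0$.
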